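\documentclass[11pt,a4paper]{article}

\usepackage{amsmath, amsfonts, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Var}{Var}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}\,}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Sob}{\mathbb{W}_2^1}
\newcommand{\Ro}{\R\setminus\{0\}}

\newenvironment{proof}[1][]{\noindent{\bf Proof#1:} }
{\hspace*{\fill}$\square$\medskip\par}

\begin{document}

\title{\bf Least Energy Approximation via Squared Increments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The least approximation energy of a function $B$ on $[0,T]$ is the value
of the problem
\[
  \int_0^T \left[ f'(t)^2+(f(t)-B(t))^2 \right] dt \searrow \min .
\]
Kabluchko and Lifshits proved that, for a random process $B$ with wide-sense
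stationary increments, its expectation divided by $T$ has an explicit limit
as $T\to\infty$. We give a short proof of their theorem. The least energy is
an integral of the squared increments of $B$ against a positive kernel.
Its expectation is therefore known exactly for every $T$, and the limit
follows by dominated convergence.

The same identity gives the second term of the asymptotics and, for strictly
stationary increments, almost sure and $L_1$ convergence.
\end{abstract}
\vskip 1cm

\noindent
\textbf{2020 AMS Mathematics Subject Classification:}
Primary: 60G10; Secondary: 60G15, 60G51, 34B27.
\bigskip

\noindent
\textbf{Key words and phrases:}
least energy approximation, stationary increments, Green function,
fractional Brownian motion, ergodic theorem.

\newpage

\section{Introduction}

Following a rough random trajectory by a smooth one costs kinetic energy, and
it is natural to ask how fast this cost accumulates. If the approximation has
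to stay in a band around the target, the optimal curve is the taut string.
Its energy for a Wiener target was studied by Lifshits and Setterqvist
\cite{LS}.

Kabluchko and Lifshits \cite{KL} replaced the band by a penalty. For the
quadratic penalty, the {\it least energy approximation} to a target $B$ is the
function $f_T$ minimizing
\[
  \EE_T(f,B):=\int_0^T \left[ f'(t)^2+(f(t)-B(t))^2 \right] dt .
\]
Their main result \cite[Theorem 3.1]{KL} states that, if $B$ has wide-sense
stationary increments, then $T^{-1}\E\EE_T(f_T,B)$ converges to a constant
expressed through the spectral data of $B$. The proof introduces a second
approximation, the convolution of $B$ with $e^{-|t|}/2$, and computes its mean
energy by spectral calculus. It then compares the two approximations, and
their derivatives, by a series of estimates in the bulk of the interval and
near its endpoints. The later papers \cite{IKL,KL2} obtain the same constant
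quickly, by completing a square. However, they optimize over stationary
approximations from the outset, so this computation does not replace the
comparison with $f_T$. We know of no other proof of the theorem in the
literature.

The proof given here needs no second approximation and no comparison. It
rests on the deterministic identity
\[
  \EE_T(f_T,B)=\iint_{0<s<t<T}
  \frac{\cosh s\,\cosh(T-t)}{\sinh T}\,(B(t)-B(s))^2\,ds\,dt ,
\]
whose right-hand side has an explicit expectation as soon as the increments
of $B$ are stationary.

The ingredients of this identity are classical. The kernel is the Green
function of $1-d^2/dt^2$ with Neumann boundary conditions. Representing
penalized least squares solutions through Green functions is customary in
spline smoothing, see e.g.\ \cite{AG}, and our formula for $f_T$ is a symmetric
rewriting of the one in \cite{KL}, where $f_T-B$ is also expressed through
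increments in the course of an estimate. Turning the quadratic form of a
symmetric Markov resolvent into a double integral of squared differences is a
standard device of the Beurling--Deny theory of Dirichlet forms, see
\cite[Sections 1.3--1.4]{FOT}. Our contribution is the observation that this
device reduces the theorem to an elementary integral. The identity is proved
below from scratch.
\medskip

Section \ref{s:det} contains the identity and the integral in question.
In Section \ref{s:si} we take expectations and obtain the theorem. The rest
of the article is not needed for that proof. In Subsection \ref{ss:as} we
recover the almost sure and $L_1$ results of \cite{KL} for Gaussian and L\'evy
processes from one statement about strictly stationary increments, and in
Section \ref{s:W} we find the mean least energy of the Wiener process
for every $T$.

\section{Least energy of a deterministic function}
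\label{s:det}

\subsection{An identity on a fixed interval}

Let $\Sob[0,T]$ be the space of real absolutely continuous functions on
$[0,T]$ whose derivative is in $L_2[0,T]$. Put
\[
  G_T(s,t)=G_T(t,s):=\frac{\cosh s\,\cosh(T-t)}{\sinh T}\,,
  \qquad 0\le s\le t\le T .
\]
By the addition formula for $\sinh$, this kernel has unit mass:
\begin{equation}\label{mass}
  \int_0^T G_T(s,t)\,ds
  =\frac{\sinh t\,\cosh(T-t)+\cosh t\,\sinh(T-t)}{\sinh T}=1 .
\end{equation}

\begin{prop}\label{p:id}
Let $B\in L_2[0,T]$ be real-valued. Then
\[
  f_T(t):=\int_0^T G_T(s,t)B(s)\,ds
\]
is the unique minimizer of $\EE_T(\cdot,B)$ over $\Sob[0,T]$, and
\begin{equation}\label{id}
  \EE_T(f_T,B)=\iint_{0<s<t<T} G_T(s,t)\,(B(t)-B(s))^2\,ds\,dt .
\end{equation}
\end{prop}

\begin{proof}
Write $f=f_T$. We split the integral at $s=t$ and differentiate. The two terms
containing $B(t)$ cancel, so that
\begin{align*}
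 f(t)\sinh T&=\phantom{-}\cosh(T-t)\int_0^t B(s)\cosh s\,ds
              +\cosh t\int_t^T B(s)\cosh(T-s)\,ds,\\
 f'(t)\sinh T&=-\sinh(T-t)\int_0^t B(s)\cosh s\,ds
              +\sinh t\int_t^T B(s)\cosh(T-s)\,ds .
\end{align*}
Thus $f'$ is absolutely continuous and $f'(0)=f'(T)=0$. Differentiating again
and using the second equality in \eqref{mass}, we get $f''=f-B$ almost
everywhere. Hence, for every $g\in\Sob[0,T]$,
\begin{equation}\label{weak}
  \int_0^T\left[f'g'+(f-B)g\right]dt=\int_0^T (f'g)'\,dt=0 .
\end{equation}
It follows that $\EE_T(f+g,B)=\EE_T(f,B)+\int_0^T[(g')^2+g^2]\,dt$, so $f$ is
the unique minimizer. Now \eqref{weak} with $g=f$, followed by \eqref{mass},
gives
\[
  \EE_T(f,B)=\int_0^T B\,(B-f)\,dt
  =\int_0^T\!\!\int_0^T G_T(s,t)\,B(t)\,(B(t)-B(s))\,ds\,dt .
\]
The double integral converges absolutely because $G_T$ is bounded. Adding the
contributions of the points $(s,t)$ and $(t,s)$, we obtain \eqref{id}.
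\end{proof}

\subsection{The weight of a lag in a long run}

Let $w_T(h)$ be the total weight that \eqref{id} assigns to the increments
over time intervals of length $h\in[0,T]$. Since
\[
   2\cosh s\,\cosh(T-h-s)=\cosh(T-h)+\cosh(T-h-2s),
\]
we have
\begin{equation}\label{w}
  w_T(h):=\int_0^{T-h}G_T(s,s+h)\,ds
  =\frac{(T-h)\cosh(T-h)+\sinh(T-h)}{2\sinh T}\,.
\end{equation}
Set $w_T(h):=0$ for $h>T$. If $T\ge1$, the numerator in \eqref{w} is at most
$Te^{T-h}$ and the denominator is at least $e^T/2$. If $h$ is fixed and
$T\to\infty$, they are equivalent to $Te^{T-h}/2$ and $e^T$, respectively.
Therefore, for all $h\ge0$,
\begin{equation}\label{wlim}
  0\le\frac{w_T(h)}{T}\le 2e^{-h}\quad (T\ge1),
  \qquad\qquad
  \lim_{T\to\infty}\frac{w_T(h)}{T}=\frac{e^{-h}}{2}\,.
\end{equation}

\section{Processes with stationary increments}
\label{s:si}

\subsection{A reminder on the setting}

Our assumptions are those of \cite{KL}. The process $B(t)$, $t\in\R$, is
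real-valued, measurable and stochastically continuous, has wide-sense
stationary increments, and is given by its spectral representation
(see \cite{Y})
\begin{equation}\label{BX}
  B(t)=D_0t+\int_{\Ro}(e^{itu}-1)\,X(du).
\end{equation}
Here $\E|D_0|^2<\infty$, and $X$ is a centered orthogonal random measure
uncorrelated with $D_0$. The function $\min(u^2,1)$ is integrable with respect
to the spectral measure $\mu_B(\cdot):=\E|X(\cdot)|^2$. The normalization
$B(0)=0$ is harmless, since \eqref{id} involves only increments.

By \eqref{BX}, the mean square of an increment depends only on its lag:
\begin{equation}\label{V}
  V(h):=\E(B(s+h)-B(s))^2
  =h^2\,\E|D_0|^2+2\int_{\Ro}(1-\cos hu)\,\mu_B(du).
\end{equation}
Since $2(1-\cos hu)\le(h^2+4)\min(u^2,1)$, there is a constant $A$ such that
\begin{equation}\label{Vbound}
  V(h)\le A\,(1+h^2),\qquad h\ge0 .
\end{equation}
In particular, $\E\int_0^TB(t)^2dt<\infty$, so Proposition \ref{p:id} applies
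to almost every sample path.

\subsection{The limit of the mean least energy}

The following is the theorem of Kabluchko and Lifshits, supplemented by an
exact formula for finite $T$.

\begin{thm}\label{t:main}
Let $B$ be a process with wide-sense stationary increments as above, and let
$f_T$ minimize $\EE_T(\cdot,B)$ over $\Sob[0,T]$. Then
\begin{equation}\label{exact}
  \E\EE_T(f_T,B)=\int_0^T V(h)\,w_T(h)\,dh,\qquad T>0,
\end{equation}
and
\[
  \lim_{T\to\infty}T^{-1}\,\E\EE_T(f_T,B)=\CC,
\]
where
\begin{equation}\label{C}
  \CC:=\frac12\int_0^\infty V(h)\,e^{-h}\,dh
  =\E|D_0|^2+\int_{\Ro}\frac{u^2}{1+u^2}\,\mu_B(du).
\end{equation}
\end{thm}

\begin{cor}
For fractional Brownian motion of index $H\in(0,1]$ we have $V(h)=h^{2H}$,
whence $\CC=\Gamma(2H+1)/2$.
\end{cor}

\begin{rem}{\rm
This value was found in \cite{KL}, and so was a non-spectral expression for
$\CC$ equivalent to the first one in \eqref{C}. There the non-spectral
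expression is deduced from the spectral one, whereas here it comes first.}
\end{rem}

\begin{proof}[ of Theorem \ref{t:main}]
Substitute $t=s+h$ in \eqref{id} and take expectations. The integrand is
non-negative, so Tonelli's theorem gives \eqref{exact}. Divide by $T$.
By \eqref{wlim} and \eqref{Vbound}, dominated convergence applies and the limit
is $\frac12\int_0^\infty V(h)e^{-h}dh$. To get the second expression in
\eqref{C}, insert \eqref{V} and use Tonelli's theorem together with
\[
  \frac12\int_0^\infty h^2e^{-h}\,dh=1,
  \qquad
  \int_0^\infty(1-\cos hu)\,e^{-h}\,dh=\frac{u^2}{1+u^2}\,.
\]
\end{proof}

The exact formula also determines the next term.

\begin{cor}\label{c:second}
As $T\to\infty$,
\[
  \E\EE_T(f_T,B)=\CC\,T+\frac12\int_0^\infty(1-h)\,V(h)\,e^{-h}\,dh
  +O(T^4e^{-T}).
\]
For fractional Brownian motion the two main terms add up to
$\frac12\Gamma(2H+1)(T-2H)$.
\end{cor}

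\begin{proof}
By \eqref{w}, uniformly in $h\in[0,T]$,
\[
  w_T(h)=\frac{(T+1-h)e^{-h}+(T-1-h)e^{h-2T}}{2(1-e^{-2T})}
  =\frac{(T+1-h)e^{-h}}{2}+O(Te^{-T}).
\]
Insert this in \eqref{exact}. It remains to note that, by \eqref{Vbound},
\[
  \int_0^TV(h)\,dh=O(T^3),\qquad
  \int_T^\infty|T+1-h|\,V(h)\,e^{-h}\,dh=O(T^2e^{-T}).
\]
\end{proof}

\subsection{Convergence almost surely and in $L_1$}
\label{ss:as}

We say that $B$ has strictly stationary increments if the finite-dimensional
distributions of $B(s+\cdot)-B(s)$ do not depend on $s$. In this case
\[
  \xi(s):=\frac12\int_0^\infty(B(s+h)-B(s))^2\,e^{-h}\,dh,\qquad s\ge0,
\]
is a measurable, strictly stationary process with finite mean $\CC$.
By Birkhoff's ergodic theorem, the limit
\begin{equation}\label{Z}
  Z:=\lim_{T\to\infty}T^{-1}\int_0^T\xi(s)\,ds
\end{equation}
exists almost surely and in $L_1$. In particular, $\E Z=\CC$.

\begin{prop}\label{p:as}
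If the process $B$ of Theorem $\ref{t:main}$ has strictly stationary
increments, then $T^{-1}\EE_T(f_T,B)\to Z$ almost surely and in $L_1$.
\end{prop}

\begin{proof}
Since $G_T(s,t)\ge e^{s-t}/2$ for $s\le t$, the random variable
\[
  S_T:=\frac12\iint_{0<s<t<T}e^{s-t}\,(B(t)-B(s))^2\,ds\,dt
\]
is a lower bound for $\EE_T(f_T,B)$. It is also a lower bound for
$\int_0^T\xi(s)\,ds$. Moreover,
\[
  \E S_T=\frac12\int_0^T(T-h)\,V(h)\,e^{-h}\,dh
  \ge\CC\,T-\frac12\int_0^\infty h\,V(h)\,e^{-h}\,dh .
\]
Together with Corollary \ref{c:second}, this yields
\[
  \E\Big|\EE_T(f_T,B)-\int_0^T\xi(s)\,ds\Big|
  \le\E\EE_T(f_T,B)+\CC\,T-2\,\E S_T=O(1).
\]
Dividing by $T$ and using \eqref{Z}, we get convergence in $L_1$. As
$\sum n^{-2}<\infty$, we also get almost sure convergence along $T=n^2$.
The least energy is non-decreasing in $T$, because a minimizer can be
restricted to a shorter interval. Since $(n+1)^2/n^2\to1$, almost sure
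convergence extends to all $T$.
\end{proof}

The two cases treated in \cite{KL} now only require identifying $Z$.

\begin{cor}
In each of the following cases $T^{-1}\EE_T(f_T,B)\to Z$ almost surely and
in $L_1$, with $Z$ as indicated.

{\rm (a)} If $B$ is Gaussian and $\mu_B$ has no atoms, then
\[
  Z=|D_0|^2+\int_{\Ro}\frac{u^2}{1+u^2}\,\mu_B(du).
\]

{\rm (b)} If $B$ is a square integrable L\'evy process, then
\[
   Z=(\E B(1))^2+\tfrac12\Var B(1).
\]
\end{cor}

\begin{proof}
In both cases the increments are strictly stationary, so Proposition
\ref{p:as} applies. (A L\'evy process is extended to negative times in the
usual way.)

(a) By \eqref{BX} and dominated convergence, $B(t)/t\to D_0$ in $L_2$ as
$t\to\infty$. Hence $D_0$ is real and jointly Gaussian with $B$. For fixed $h$,
the process $Y_h(s):=B(s+h)-B(s)-D_0h$ is therefore centered, stationary and
Gaussian, with spectral measure $2(1-\cos hu)\,\mu_B(du)$. By the theorem of
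Maruyama \cite{Mar} and Grenander \cite{Gren}, a stationary Gaussian process
with atomless spectral measure is ergodic. Thus the time averages of $Y_h$
tend to $0$ in $L_2$, and those of $Y_h^2$ tend to $\E Y_h(0)^2$ in $L_1$.
Expanding the square $(D_0h+Y_h(s))^2$, we obtain, in $L_1$,
\[
  T^{-1}\int_0^T(B(s+h)-B(s))^2\,ds\ \to\
  D_0^2h^2+2\int_{\Ro}(1-\cos hu)\,\mu_B(du).
\]
Both sides are non-negative with mean $V(h)$, so their $L_1$ distance is at
most $2V(h)$. By dominated convergence we may integrate this relation against
$\frac12e^{-h}dh$ over $h>0$, which gives the stated value of $Z$.

(b) The variable $\xi(s)$ depends only on the increments of $B$ after time
$s$. By \eqref{Z} and Kolmogorov's zero-one law, $Z$ is almost surely
constant, hence equal to $\CC$. Now insert
$V(h)=(\E B(1))^2h^2+h\Var B(1)$ in \eqref{C}.
\end{proof}

\section{Wiener process: an exact formula}
\label{s:W}

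For the Wiener process $W$, the relation $\E\EE_T(f_T,W)\sim T/2$ receives a
second proof in \cite[Section 4]{KL}, based on the Karhunen--Lo\`eve expansion.
Formula \eqref{exact} gives the value itself. Here $V(h)=h$, and with $x=T-h$
the numerator in \eqref{w} is the derivative of $x\sinh x$. Integrating by
parts, we find
\begin{align*}
  \E\EE_T(f_T,W)
  &=\frac1{2\sinh T}\int_0^T(T-x)\,(x\sinh x)'\,dx\\
  &=\frac1{2\sinh T}\int_0^T x\sinh x\,dx
  =\frac{T\coth T-1}{2}\,.
\end{align*}

\section{Concluding remark}

The spectral representation served only to provide \eqref{V} and
\eqref{Vbound}. Formula \eqref{exact} and the convergence to
$\frac12\int_0^\infty V(h)e^{-h}dh$ hold, with the same proof, for any
measurable process on $[0,\infty)$ whose mean squared increments are a function
$V$ of the lag satisfying $\int_0^\infty V(h)e^{-h}dh<\infty$. In contrast,
the quadratic form of the penalty is essential for \eqref{id}, and our
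argument does not address the question about general penalties raised
in \cite{KL}.

\begin{thebibliography}{99}

\bibitem{AG}
Abramovich, F., Grinshtein, V. Derivation of equivalent kernel for general
spline smoothing: a systematic approach. Bernoulli, 5, 359--379 (1999)

\bibitem{FOT}
Fukushima, M., Oshima, Y., Takeda, M. Dirichlet Forms and Symmetric Markov
Processes, 2nd edition. De Gruyter, Berlin (2011)

\bibitem{Gren}
Grenander, U. Stochastic processes and statistical inference.
Ark. Mat., 1, 195--277 (1950)

\bibitem{IKL}
Ibragimov, I., Kabluchko, Z., Lifshits, M. Some extensions of linear
approximation and prediction problems for stationary processes.
Stoch. Proc. Appl., 129, 2758--2782 (2019)

\bibitem{KL}
Kabluchko, Z., Lifshits, M. Least energy approximation for processes with
stationary increments. J. Theor. Probab., 30, No. 1, 268--296 (2017).
Numbering refers to arXiv:1506.08369

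\bibitem{KL2}
Kabluchko, Z., Lifshits, M. Adaptive energy-saving approximation for
stationary processes. Izv. Math., 83, No. 5, 932--956 (2019)

\bibitem{LS}
Lifshits, M., Setterqvist, E. Energy of taut strings accompanying Wiener
process. Stoch. Proc. Appl., 125, 401--427 (2015)

\bibitem{Mar}
Maruyama, G. The harmonic analysis of stationary stochastic processes.
Mem. Fac. Sci. Kyusyu Univ. A, 4, 45--106 (1949)

\bibitem{Y}
Yaglom, A.M. An Introduction to the Theory of Stationary Random Functions.
Prentice-Hall, Englewood Cliffs (1962)

\end{thebibliography}

\end{document}
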